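\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{teo}{Theorem}
\renewcommand{\theteo}{\Alph{teo}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\lie}{\mathfrak l}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\POut}{POut}
\DeclareMathOperator{\Der}{Der}
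\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[Pure symmetric automorphisms, flats, and Koszulness]{Pure symmetric automorphisms, essential flats, and the failure of Koszulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of pure symmetric automorphisms of a RAAG $A_\Gamma$, or its outer version. Mart\'inez-P\'erez and Mendon\c{c}a found a condition on $\Gamma$ which is equivalent, in characteristic zero, to the Koszulness of the graded Lie algebra of $G$, and which implies that $G$ is an iterated extension of RAAGs. We prove that over every field this Lie algebra is Koszul if the condition holds, and is not even of type $\FP_3$ if it fails. In the second case we also prove that no finite index subgroup of $G$ is an iterated extension of RAAGs, or of cocompactly cubulated groups. This answers a question of those authors and a question of Conner and Goetz.
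\end{abstract}

\maketitle

\section{Introduction}

Let $A_\Gamma$ be the right-angled Artin group (RAAG) on a finite graph $\Gamma$. An automorphism of $A_\Gamma$ is \emph{pure symmetric} if it preserves the conjugacy class of every vertex. These automorphisms form a group $\PAut(A_\Gamma)$, whose quotient by the inner automorphisms is denoted $\POut(A_\Gamma)$. If $v$ is a vertex and $L$ is a union of components of $\Gamma\sm\st(v)$, the \emph{partial conjugation} $c^v_L$ conjugates the vertices of $L$ by $v$ and fixes the others. The $c^v_L$ with $L$ connected generate $\PAut(A_\Gamma)$ \cite{Laurence}, and there is a presentation on these generators in which all relators are commutators \cite{Toinet,KobanPiggott}. In particular they are a basis of the abelianization. We will often use that
\begin{equation}\label{eq:comm}
[c^v_A,c^w_B]=1\quad\text{if } v\in\st(w),\ \text{ or }\ (A\cup\{v\})\cap(B\cup\{w\})=\emptyset,\ \text{ or }\ A\cup\{v\}\subseteq B .
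\end{equation}

For the free group $F_n$ on $x_1,\dots,x_n$ one gets the McCool group, and we put $c_{ij}=c^{x_j}_{\{x_i\}}$. McCool's presentation \cite{McCool} shows that $\POut(F_3)$ is free on $c_{21},c_{32},c_{13}$, and that $\POut(F_4)$ has defining relations
\begin{equation}\label{eq:pres}
c_{ij}c_{kj}c_{lj}=1,\qquad [c_{ij},c_{kj}]=1,\qquad [c_{ij},c_{kl}]=1\qquad(\{i,j,k,l\}=\{1,2,3,4\}).
\end{equation}

Several results measure how far these groups are from being RAAGs. Koban and Piggott \cite{KobanPiggott} determined when $\PAut(A_\Gamma)$ is a RAAG, and Day and Wade \cite{DayWade} did so for $\POut(A_\Gamma)$. A weaker resemblance is seen in the Lie ring $\gr(G)=\bigoplus_n\gamma_n(G)/\gamma_{n+1}(G)$, and in $\gr_\F(G)=\gr(G)\otimes\F$ for a field $\F$. A graded Lie algebra $\g$ generated by finitely many elements of degree one is \emph{Koszul} if $H_i(\g)=H_i(\g;\F)$ is concentrated in degree $i$ for all $i$. The Lie algebra of a RAAG is Koszul \cite{DuchampKrob,Froberg}. By a computer calculation, Conner and Goetz \cite{ConnerGoetz} found that $\gr_\Q(\PAut(F_n))$ is not Koszul for $n\geq4$. Mart\'inez-P\'erez and Mendon\c{c}a \cite{MPM} then introduced the following condition.
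\begin{itemize}
\item[(*)] There are no pairwise non-adjacent vertices $v_1,\dots,v_4$ belonging to four different components of $\Gamma\sm\bigcap_i\lk(v_i)$.
\end{itemize}
Their main theorem says that, in characteristic zero, $\gr_\F(\PAut(A_\Gamma))$ is Koszul exactly when (*) holds; the necessity of (*) is deduced from the calculation of Conner and Goetz. Our first result removes the restriction on the field, and shows that much more than Koszulness is lost when (*) fails.

\begin{teo}\label{teoA}
Let $G$ be $\PAut(A_\Gamma)$ or $\POut(A_\Gamma)$, and let $\F$ be any field. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ satisfies (*).
\item $\gr_\F(G)$ is Koszul.
\item $\gr_\F(G)$ is of type $\FP_3$.
\item $H_3(\gr_\F(G))$ is finite dimensional.
\end{enumerate}
If they hold, $\gr(G)$ is torsion free. If they fail, then for every $n\geq2$ the space $H_3(\gr_\F(G))$ is non-zero in one of the degrees $n+1,\dots,n+6$.
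\end{teo}

The number $3$ is optimal, because in characteristic zero $\gr_\F(G)$ is always finitely presented \cite[Theorem~2]{MPM}. Theorem~\ref{teoA} implies that the cohomology algebra of $\gr_\Q(\PAut(F_n))$ is not finitely generated for $n\geq4$, which answers \cite[Question~3.7]{ConnerGoetz}. The proof uses no computer. It traces the failure of Koszulness to a relation of degree $6$ among derivations of a free Lie algebra of rank three. The existence of such a relation is due to Darn\'e, Enomoto and Satoh \cite{DES}, who disproved the Andreadakis equality for the McCool groups; we include a proof by hand.

It is also shown in \cite{MPM} that (*) makes $G$ \emph{poly-RAAG}: it has a finite subnormal series whose factors are finitely generated RAAGs. The authors ask whether the converse holds. Towards this they prove that, for $n\geq 4$, the groups $\PAut(F_n)$ and $\POut(F_n)$ have no subnormal series with finitely generated free factors. Our second result answers their question for all graphs, and allows finite index subgroups and a much larger class of factors.

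\begin{teo}\label{teoB}
Let $G$ be $\PAut(A_\Gamma)$ or $\POut(A_\Gamma)$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ satisfies (*).
\item $G$ is poly-RAAG.
\item Some finite index subgroup of $G$ has a finite subnormal series in which each factor is word-hyperbolic or acts properly and cocompactly on a CAT(0) cube complex.
\end{enumerate}
\end{teo}

The implication (1)$\Rightarrow$(2) is \cite[Theorem~4]{MPM}; what is new is (3)$\Rightarrow$(1). Although $\POut(F_4)$ is a retract of $G$ when (*) fails, we know of no reason for a retract to inherit such a series. We work instead with free abelian subgroups that are detected by $H^*(G;\Q G)$. We show that these subgroups have ``highest'' image in every factor of a series. We then find a configuration of them which is incompatible with a theorem of Wise and Woodhouse \cite{WW}. The configuration is located using the contractible complex of Ardaiz Gal\'e and Mart\'inez-P\'erez \cite{AMP}.

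Our method needs a finiteness condition on the factors. As poly-RAAG groups are poly-free, a negative answer to the following question would strengthen the implication (2)$\Rightarrow$(1). We have not been able to decide it.

\begin{question*}
Does $\POut(F_4)$ have a finite subnormal series with free factors, if infinite ranks are allowed?
\end{question*}

\section{Retracts and reductions}\label{sec:retracts}

We begin with two ways of passing between $\PAut$ and $\POut$. Graph constructions similar to the first one appear in \cite{Wiedmer}.

\begin{lemma}\label{lem:plus}
If $\Gamma$ fails (*), there is a graph $\Gamma^+$ that fails (*) and has $\POut(A_{\Gamma^+})\cong\PAut(A_\Gamma)$.
\end{lemma}

\begin{proof}
Add to $\Gamma$ a path $p_0,p_1,p_2,p_3$, and join $p_0$ and $p_3$ to all the vertices of $\Gamma$. The four vertices that violate (*) in $\Gamma$ also do so in the new graph $\Gamma^+$. Extending automorphisms by the identity on the $p_m$ gives a homomorphism $\PAut(A_\Gamma)\to\POut(A_{\Gamma^+})$. Each $\Gamma^+\sm\st(p_m)$ is connected. For $v\in\Gamma$, the components of $\Gamma^+\sm\st(v)$ are those of $\Gamma\sm\st(v)$ together with $\{p_1,p_2\}$. So the homomorphism is onto by Laurence's theorem. It is injective because $\bigcap_m\st(p_m)=\emptyset$, so that only the identity centralizes all the $p_m$.
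\end{proof}

\begin{lemma}\label{lem:split}
For every $\Gamma$, the group $\POut(A_\Gamma)$ is a retract of $\PAut(A_\Gamma)$.
\end{lemma}

\begin{proof}
Fix a maximal clique $\sigma$. For each $v$ with $\st(v)\neq\Gamma$, choose a component $R_v$ of $\Gamma\sm\st(v)$ containing $\sigma\sm\st(v)$. The $c^v_L$, with $L$ a component other than $R_v$, generate a subgroup $S$ which fixes $\sigma$ pointwise and maps onto $\POut(A_\Gamma)$. An inner automorphism in $S$ is conjugation by an element $g$ of the centralizer of $\sigma$, which is $A_\sigma$. In the abelianization of $\PAut(A_\Gamma)$ its coefficient at $c^v_{R_v}$ is the exponent of $v$ in $g$, and this must be zero. Hence $g$ is central, and $S\cong\POut(A_\Gamma)$.
\end{proof}

Whenever $\Gamma$ fails (*) we use the following notation. We fix $v_1,\dots,v_4$ violating (*), put $\Lambda=\bigcap_i\lk(v_i)$, and let $L_i$ be the component of $v_i$ in $\Gamma\sm\Lambda$. We write
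\[
\Gamma\sm\Lambda=\Gamma_1\sqcup\Gamma_2\sqcup\Gamma_3\sqcup\Gamma_4,\qquad\text{where }\Gamma_i=L_i\text{ for }i=2,3,4 .
\]
If $v\in\Gamma_j$ is adjacent to all of $\Lambda$, then each $\Gamma_i$ with $i\neq j$ is a union of components of $\Gamma\sm\st(v)$. The next lemma is an outer version of \cite[Lemma~3.3]{MPM}.

\begin{lemma}\label{lem:F4}
If $\Gamma$ fails (*), then $\POut(F_4)$ is a retract of $\POut(A_\Gamma)$.
\end{lemma}

\begin{proof}
Put $\tilde c_{ij}=c^{v_j}_{\Gamma_i}$ and $z_j=c^{v_j}_{\Gamma_j\sm\st(v_j)}$. By \eqref{eq:comm}, the $\tilde c_{ij}$ satisfy the commutation relations in \eqref{eq:pres}, and the $z_j$ commute with them and with each other. Also $z_j\prod_{i\neq j}\tilde c_{ij}$ is inner. So we get a homomorphism $\POut(F_4)\to\POut(A_\Gamma)$ by sending $c_{ij}$ to $\tilde c_{ij}z_j$ if $i\equiv j+1 \pmod 4$, and to $\tilde c_{ij}$ otherwise. Killing all the vertices other than $v_1,\dots,v_4$ induces a left inverse.
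\end{proof}

\section{A relation among tangential derivations}

Let $\lie$ be the free Lie ring on $x_1,x_2,x_3$. For $i\neq j$, let $d_{ij}$ be the derivation that sends $x_i$ to $[x_j,x_i]$ and kills the other generators. Note that $d_{ij}+d_{kj}=\ad x_j$ if $\{i,j,k\}=\{1,2,3\}$. The aim of this section is the following fact; compare \cite{DES}.

\begin{prop}\label{prop:relation}
There are integral Lie polynomials $\kappa,\omega$ in three variables, of multidegree $(2,2,2)$, such that
\[
\kappa(d_{21},d_{32},d_{13})=\ad\omega(x_1,x_2,x_3)
\]
and $\kappa$ is non-zero over every field.
\end{prop}

We work in $U=\Q\langle x_1,x_2,x_3\rangle\supseteq\lie$, and denote by $\tr\colon U\to U/[U,U]$ the projection onto the space of cyclic words. For $u\in U$, let $u|_i$ be the sum of the terms of $u$ that end in $x_i$. A derivation $d$ is \emph{tangential} if $d(x_i)=[u_i,x_i]$ for Lie elements $u_i$, which are unique if $x_i$ does not occur as a term of $u_i$. Its \emph{divergence} is $\dv d=\sum_i\tr(u_i|_i)$. Alekseev and Torossian \cite[Section~3]{AT} proved that
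\[
\dv[d,d']=d(\dv d')-d'(\dv d).
\]
As $\dv d_{ij}=0$, the divergence vanishes on the Lie algebra generated by the $d_{ij}$.

Let $\alpha=(2,2,2)$. The component $\lie_\alpha$ has rank $(90-6)/6=14$, and there are $(90+6)/6=16$ cyclic words of multidegree $\alpha$.

\begin{lemma}\label{lem:rank}
The map $\dv\colon(\lie_\alpha\otimes\Q)^3\to(U/[U,U])_\alpha$ has rank at least $15$.
\end{lemma}

\begin{proof}
Let $f$ be a linear form on cyclic words of multidegree $\alpha$ that vanishes on the image. We show that $f$ is determined by one of its values. Letting $(a,b,c)$ run through the orderings of the three generators, the sixteen values of $f$ are
\begin{gather*}
A_{abc}=f(aabbcc),\qquad B_b=f(aabccb),\qquad C_{abc}=f(aabcbc),\\
D_b=f(abacbc),\qquad E_{abc}=f(abcabc).
\end{gather*}
Here $A$ and $E$ are invariant under cyclic permutations of the indices. For words $p,q$ in $b,c$, put $\varphi(p,q)=f(apaq)=\varphi(q,p)$. Up to exchanging $b$ and $c$, its values are
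\begin{align*}
\varphi(\emptyset,bbcc)&=A_{abc},&\varphi(\emptyset,bccb)&=B_b,&\varphi(\emptyset,bcbc)&=C_{abc},\\
\varphi(b,bcc)&=C_{cab},&\varphi(b,ccb)&=C_{cba},&\varphi(b,cbc)&=D_b,\\
\varphi(bb,cc)&=B_a,&\varphi(bc,bc)&=E_{abc},&\varphi(bc,cb)&=D_a.
\end{align*}
For $p=p_1\cdots p_n$ consider the Lie element
\[
e_p=[p_1,[\dots,[p_n,a]\dots]]=\sum p'\,a\,S(p'').
\]
The sum is over the $2^n$ ways of splitting $p$ into complementary subwords $p',p''$, and $S$ reverses a word and multiplies it by $(-1)^{\text{length}}$. The terms of $[e_p,e_q]$ that end in $a$ add up to $e_pqa-e_qpa$. Since $f$ kills the trace of this element,
\[
\psi(p,q)=\sum\varphi\bigl(p',S(p'')q\bigr)
\]
is symmetric in $p$ and $q$. For $(p,q)=(bb,cc)$, $(bc,cb)$, $(bcc,b)$, $(ccb,b)$ and $(cbc,b)$, in this order, the equation $\psi(p,q)=\psi(q,p)$ becomes
\begin{align}
A_{abc}-A_{acb}&=2C_{cab}-2C_{bac},\label{r1}\\
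D_b-D_c&=C_{abc}-C_{bca}-C_{acb}+C_{cba},\label{r2}\\
B_a+2D_a&=C_{cba}+2C_{bac}+A_{abc}-A_{acb},\label{r3}\\
B_a+2E_{acb}&=C_{cba}+2D_c,\label{r4}\\
B_a+D_a+E_{acb}&=C_{bac}+C_{cba}+D_c+C_{abc}-C_{acb}.\label{r5}
\end{align}
Subtracting \eqref{r3} and \eqref{r4} from twice \eqref{r5} gives
\begin{equation}\label{r6}
A_{abc}-A_{acb}=2C_{abc}-2C_{acb}.
\end{equation}
Compare \eqref{r1} with \eqref{r6} for the ordering $(c,a,b)$. We get $C_{bac}=C_{cba}$, so $C$ is also invariant under cyclic permutations. By \eqref{r2}, all the $D_b$ have a common value $D$. Now \eqref{r3} and \eqref{r6} give $B_a+2D=C_{acb}+2C_{abc}$, and the left side is symmetric in $b,c$. So all the $C_{abc}$ have a common value $C$. By \eqref{r6}, \eqref{r3} and \eqref{r4} the other indices can be dropped as well, and
\[
B=3C-2D,\qquad E=2D-C .
\]
Finally, $(p,q)=(bbcc,\emptyset)$ and $(bccb,\emptyset)$ give
\[
2A-8C+2B+4D=A,\qquad 4B+4E-4C-4D=B .
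\]
Therefore $A=2C$ and $C=2D$, and $f$ is determined by $D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relation}]
The map $(\kappa,\omega)\mapsto\kappa(d_{21},d_{32},d_{13})-\ad\omega$ is defined on a free abelian group of rank $28$. Its values are tangential derivations of multidegree $\alpha$ with zero divergence, and by Lemma~\ref{lem:rank} these span a space of dimension at most $42-15=27$. Choose a primitive element $(\kappa,\omega)$ of the kernel. If $\kappa$ vanished over a field $\F$, so would $\omega$, because $\lie\otimes\F$ has trivial center. This contradicts primitivity.
\end{proof}

\section{Graded Lie algebras and Koszulness}

In this section we prove Theorem~\ref{teoA}. Fix a field $\F$ and put $\g=\gr_\F(\POut(F_4))$. By \eqref{eq:pres}, $\g$ is a quotient of the Lie algebra $\hat\g$ with generators $c_{ij}$ and relations
\[
c_{ij}+c_{kj}+c_{lj}=0,\qquad[c_{ij},c_{kj}]=0,\qquad[c_{ij},c_{kl}]=0 .
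\]
Killing $x_4$ induces a surjection of $\g$ onto $\ff=\gr_\F(\POut(F_3))$, which is free on the images $a_1,a_2,a_3$ of $c_{21},c_{32},c_{13}$. Let $\cc$ be its kernel. We will study $H_2(\cc)$ as an $\ff$-module.

For $\{i,j,k\}=\{1,2,3\}$ put $y_j=c_{ij}+c_{kj}=-c_{4j}$ and $b_i=c_{i4}$, so that $b_1+b_2+b_3=0$. Writing $c_{ij}=y_j-c_{kj}$ where needed, we find in $\hat\g$ that
\begin{equation}\label{eq:action}
\begin{aligned}
{}[c_{ij},y_i]&=[y_j,y_i],&\quad[c_{ij},y_j]&=0,&\quad[c_{ij},y_k]&=0,\\
[c_{ij},b_i]&=[y_j,b_i],&[c_{ij},b_j]&=-[y_j,b_i],&[c_{ij},b_k]&=0 .
\end{aligned}
\end{equation}
So the subalgebra of $\g$ generated by the $y_i$ and the $b_i$ is an ideal. It lies in $\cc$, and the quotient by it is generated by $c_{21},c_{32},c_{13}$. As $\ff$ is free, this subalgebra equals $\cc$.

\begin{lemma}\label{lem:annihilate}
The non-zero element $\kappa(a_1,a_2,a_3)\in\ff$ annihilates $H_*(\cc)$.
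\end{lemma}

\begin{proof}
The element $\xi=\kappa(c_{21},c_{32},c_{13})-\omega(y_1,y_2,y_3)$ is a lift of $\kappa(a_1,a_2,a_3)$. It is enough to show that $\xi$ commutes with the $y_i$ and the $b_i$ in $\hat\g$. By \eqref{eq:action}, the homomorphism $\lie\to\hat\g$ given by $x_i\mapsto y_i$ intertwines $d_{ij}$ with $\ad c_{ij}$. So $[\xi,y_i]=0$ by Proposition~\ref{prop:relation}.

Let $\mathfrak m\subseteq\hat\g$ consist of the elements $m=\sum_{i=1}^3p_i(\ad y_1,\ad y_2,\ad y_3)\,b_i$, where the $p_i$ are noncommutative polynomials. By \eqref{eq:action}, $[\xi,b_i]\in\mathfrak m$. Let $\lie_4$ be the free Lie algebra over $\F$ on $x_1,\dots,x_4$, and define its derivations $d_{ij}$ as before. Then $c_{ij}\mapsto d_{ij}$ defines a homomorphism $\theta\colon\hat\g\to\Der(\lie_4)/\ad\lie_4$. The $d_{ij}$ with $i,j\leq3$ kill $x_4$, so $\theta(\xi)=0$. It remains to prove that $\theta$ is injective on $\mathfrak m$.

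We represent $\theta(y_j)$ by $Y_j=-d_{4j}$, which sends $x_4$ to $[x_4,x_j]$ and kills $x_1,x_2,x_3$. Then $\theta(m)$ is represented by a derivation that raises the degree in $x_4$ by one and satisfies
\[
x_i\mapsto[\,p_i(Y_1,Y_2,Y_3)x_4,\ x_i\,]\qquad(i=1,2,3).
\]
Suppose it equals $\ad w$, where we may take $w$ of degree one in $x_4$. The centralizer of $x_i$ is $\F x_i$, so $p_i(Y_1,Y_2,Y_3)x_4=w$ for $i=1,2,3$. The elements
\[
Y_{j_1}\cdots Y_{j_n}x_4=[\dots[x_4,x_{j_1}],\dots,x_{j_n}]
\]
are linearly independent. Hence $p_1=p_2=p_3$, and $m=0$ because $b_1+b_2+b_3=0$.
\end{proof}

\begin{lemma}\label{lem:H2}
$H_2(\cc)$ is non-zero in every degree $n\geq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:pres}, killing the $c_{ij}$ with $j\in\{2,3\}$ retracts $\POut(F_4)$ onto $\langle c_{21},c_{24}\rangle\times\langle c_{31},c_{34}\rangle\cong F_2\times F_2$. So $\g$ retracts onto a product $\mathfrak h\times\mathfrak h'$ of two free Lie algebras. This restricts to a retraction of $\cc$ onto the kernel $\cc_0$ of the character of $\mathfrak h\times\mathfrak h'$ given by $c_{21}\mapsto1$, $c_{31}\mapsto-1$ and $c_{24},c_{34}\mapsto0$.

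We have $\cc_0=(I\times I')\rtimes\F y_1$, where $I\subseteq\mathfrak h$ is free on the $(\ad c_{21})^mc_{24}$ and $I'\subseteq\mathfrak h'$ is free on the $(\ad c_{31})^mc_{34}$, for $m\geq0$. Thus $H_2(I\times I')=H_1(I)\otimes H_1(I')$ is a polynomial ring $\F[s,s']$ with $1$ in degree two, on which $y_1$ acts as multiplication by $s+s'$. The coinvariants $\F[s,s']/(s+s')$ embed in $H_2(\cc_0)$, which is a direct summand of $H_2(\cc)$.
\end{proof}

\begin{theorem}\label{thm:H3}
For every $n\geq2$, the space $H_3(\g)$ is non-zero in one of the degrees $n+1,\dots,n+6$.
\end{theorem}

\begin{proof}
Put $W=H_2(\cc)$. As $\ff$ is free, the Hochschild--Serre spectral sequence has two columns, and it gives a graded surjection
\[
H_3(\g)\longrightarrow H_1(\ff;W)=\ker(\ff_1\otimes W\to W).
\]
If this kernel vanished in degrees $n+1,\dots,n+6$, the action map $\ff_1^{\otimes6}\otimes W_n\to W_{n+6}$ would be injective. But $W_n\neq0$ by Lemma~\ref{lem:H2}, and the map kills $\kappa(a_1,a_2,a_3)\otimes W_n$ by Lemma~\ref{lem:annihilate}.
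\end{proof}

For the other direction we use the following form of \cite[Theorems~3 and~8.6]{MPM}. \emph{If $\Gamma$ satisfies (*), there is a subnormal series $1=N_0\trianglelefteq\dots\trianglelefteq N_t=\PAut(A_\Gamma)$ whose factors are finitely generated RAAGs, and for which the maps $\gr_\Q(N_{i-1})\to\gr_\Q(N_i)$ are injective.}

\begin{prop}\label{prop:positive}
If $\Gamma$ satisfies (*), then $\gr(\PAut(A_\Gamma))$ is torsion free and $\gr_\F(\PAut(A_\Gamma))$ is Koszul.
\end{prop}

\begin{proof}
We prove both claims for $N_i$ by induction. Since $\gr(N_{i-1})$ is torsion free, the map $\gr(N_{i-1})\to\gr(N_i)$ is injective over $\Z$. Hence $N_{i-1}\cap\gamma_n(N_i)=\gamma_n(N_{i-1})$ for all $n$, and
\[
0\to\gr(N_{i-1})\to\gr(N_i)\to\gr(N_i/N_{i-1})\to0
\]
is exact. The last term is a free partially commutative Lie ring, and is torsion free \cite{DuchampKrob}. So $\gr(N_i)$ is torsion free, and the sequence stays exact after tensoring with $\F$. The two outer terms are then Koszul, by induction and by \cite{Froberg}. An extension of Koszul Lie algebras is Koszul, since the second page of its Hochschild--Serre spectral sequence is diagonal; this is \cite[Proposition~3.1]{MPM}, whose proof holds over any field.
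\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoA}]
A retraction of groups induces retractions of the graded Lie rings and of their homology. So (1) implies (2) and the absence of torsion, by Proposition~\ref{prop:positive} and Lemma~\ref{lem:split}. A Koszul Lie algebra is of type $\FP_\infty$, hence (2)$\Rightarrow$(3)$\Rightarrow$(4). If (1) fails, then $H_3(\g)$ is a graded direct summand of $H_3(\gr_\F(G))$ by Lemmas~\ref{lem:split} and~\ref{lem:F4}. Theorem~\ref{thm:H3} now gives the last assertion, and in particular (4) fails.
\end{proof}

\section{Essential flats and extensions}

Here we collect the general facts behind Theorem~\ref{teoB}. For groups $H\leq G$, restriction and the projection $\Q G\to\Q H$ give a map $H^*(G;\Q G)\to H^*(H;\Q H)$. These maps are compatible with composition.

\begin{definition}
A subgroup $P\cong\Z^d$ of $G$ is \emph{essential} in $G$ if the map $H^d(G;\Q G)\to H^d(P;\Q P)\cong\Q$ is non-zero.
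\end{definition}

This is close in spirit to the homological conditions on quasiflats in \cite{HKS}. If $P$ is essential in $G$, it is essential in every intermediate subgroup. By Shapiro's lemma, a finite index subgroup of $P$ is essential if and only if $P$ is.

\begin{lemma}\label{lem:local}
Let $K$ be a finite $K(G,1)$. Let $P\cong\Z^d$ be a subgroup of $G$, acting on $\R^d$ as a lattice of translations, and let $f\colon\R^d\to\tilde K$ be a $P$-equivariant embedding. Suppose that for some $p\in\R^d$ the map
\[
f_*\colon H_d(\R^d,\R^d\sm p;\Q)\to H_d(\tilde K,\tilde K\sm f(p);\Q)
\]
is non-zero. Then $P$ is essential.
\end{lemma}

\begin{proof}
The map $f$ is proper, and the map in the definition is $f^*\colon H^d_c(\tilde K;\Q)\to H^d_c(\R^d;\Q)$. Its composite with $H^d(\tilde K,\tilde K\sm f(p))\to H^d_c(\tilde K)$ is the dual of $f_*$, followed by the isomorphism $H^d(\R^d,\R^d\sm p)\to H^d_c(\R^d)$.
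\end{proof}

Following \cite{WW}, a finitely generated abelian subgroup $\Delta$ of a group is \emph{highest} if no finite index subgroup of $\Delta$ lies in a free abelian subgroup of larger rank. This depends only on the commensurability class of $\Delta$. An element that centralizes a highest subgroup has a positive power in it.

\begin{prop}\label{prop:descent}
Let $N\trianglelefteq G$ be of type $\FP_\infty$ over $\Q$, and let $P$ be essential in $G$. Then $P\cap N$ is essential in $N$, and the image $\bar P$ of $P$ is highest in $G/N$.
\end{prop}

\begin{proof}
Let $D\leq G/N$ be free abelian of finite rank $e$, and suppose it contains a finite index subgroup of $\bar P$. Passing to a finite index subgroup of $P$, we may assume $\bar P\leq D$. Then $P\cong\Z^d$ is essential in the preimage $G_1$ of $D$. By the finiteness condition on $N$,
\[
H^q(N;\Q G_1)=\bigoplus_{gN\in D}H^q(N;\Q[gN]),
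\]
and $D$ permutes the summands freely. So this is a free $\Q D$-module, and the Lyndon--Hochschild--Serre spectral sequence for $H^*(G_1;\Q G_1)$ is concentrated in the column $p=e$. Likewise, the spectral sequence of $P\cap N\to P\to\bar P$ for $H^*(P;\Q P)$ is concentrated in the column $p=\operatorname{rank}\bar P$. The non-zero map $H^d(G_1;\Q G_1)\to H^d(P;\Q P)$ preserves the filtrations, so $e\leq\operatorname{rank}\bar P$. Thus $\bar P$ is highest.

Now take $D=\bar P$, so that $G_1=NP$. The same map is then
\[
H^e\bigl(\bar P;H^{d-e}(N;\Q G_1)\bigr)\to H^e\bigl(\bar P;H^{d-e}(P\cap N;\Q P)\bigr).
\]
The map on coefficients is therefore non-zero. It is a direct sum of copies of $H^{d-e}(N;\Q N)\to H^{d-e}(P\cap N;\Q[P\cap N])$, so $P\cap N$ is essential in $N$.
\end{proof}

\begin{definition}
A group has the \emph{subproduct property} if, for each highest free abelian subgroup $\Delta$, there is a basis of $\Delta\otimes\Q$ such that $(\Delta\cap\Delta')\otimes\Q$ is spanned by a subset of this basis for every highest free abelian subgroup $\Delta'$.
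\end{definition}

Wise and Woodhouse \cite[Theorem~4.1]{WW} proved that every group acting properly and cocompactly on a CAT(0) cube complex has the subproduct property. It holds trivially for groups not containing $\Z^2$.

\section{A classifying space and its flats}\label{sec:flats}

Throughout this section $G=\POut(A_\Gamma)$. We describe a $K(G,1)$ as a union of tori, and use it to find essential subgroups when (*) fails. For free groups a related model is due to Griffin \cite{Griffin}.

A \emph{vertex type} $\tau$ assigns to each vertex $v$ a partition $\tau_v$ of $\Gamma\sm\st(v)$ into unions of components, subject to one condition. If $v\neq w$ are non-adjacent, there are no $A\in\tau_v$ and $B\in\tau_w$ with $w\notin A$, $v\notin B$ and $A\cap B\neq\emptyset$. Under refinement, the vertex types form a finite poset $\Wh_\Gamma$. The $c^v_A$ with $A\in\tau_v$ and $v\in\Gamma$ generate a free abelian subgroup $G_\tau\leq G$. We need the following theorem, which for free groups goes back to McCullough and Miller \cite{McM}.

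\begin{theorem}[{\cite[Theorems A and B]{AMP}}]\label{thm:AMP}
The group $G$ acts on a contractible simplicial complex with strict fundamental domain $|\Wh_\Gamma|$, in which the stabilizer of a simplex $\tau_0<\dots<\tau_p$ is $G_{\tau_0}$.
\end{theorem}

For $R=\Z$, $\R$ or $\R/\Z$, let $V_v(R)$ be the group of functions $\Gamma\sm\st(v)\to R$ that are constant on components, modulo the constant functions. Put $V(R)=\bigoplus_vV_v(R)$, and let $e^v_A\in V_v(\Z)$ be the indicator function of $A$. Then $c^v_A\mapsto e^v_A$ identifies $G^{ab}$ with $V(\Z)$. It maps $G_\tau$ isomorphically onto $V_\tau(\Z)$, where $V_\tau(R)$ consists of the $t=(t_v)$ such that each $t_v$ is constant on the blocks of $\tau_v$.

By a \emph{triple} we mean an ordered triple $(v,w,u)$ of distinct, pairwise non-adjacent vertices. We set $\delta_{v;w,u}(t)=t_v(u)-t_v(w)$ and
\[
K=\{t\in V(\R/\Z)\mid\delta_{v;w,u}(t)=0\text{ or }\delta_{w;v,u}(t)=0,\text{ for every triple }(v,w,u)\}.
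\]

\begin{prop}\label{prop:K}
$K$ is the union of the tori $V_\tau(\R/\Z)$. It is a finite $K(G,1)$, and the inclusion of $V_\tau(\R/\Z)$ induces the inclusion of $G_\tau$.
\end{prop}

\begin{proof}
A point $t$ lies in $K$ if and only if the level sets of the $t_v$ form a vertex type. This proves the first claim, and shows that for $t\in K$ the poset $\{\tau\mid t\in V_\tau(\R/\Z)\}$ has a least element. So, by the projection lemma, $K$ is homotopy equivalent to the homotopy colimit over $\Wh_\Gamma$ of the tori $V_\tau(\R/\Z)=BG_\tau$. This homotopy colimit is the Borel construction of the action in Theorem~\ref{thm:AMP}.
\end{proof}

For $s,t\in V(\R)$ we write $s\perp t$ if $\delta_{v;w,u}(s)\,\delta_{w;v,u}(t)=0$ for every triple. This relation is symmetric, and $e^v_A\perp e^w_B$ in each of the three cases of \eqref{eq:comm}. A subspace is \emph{homogeneous} if it is the sum of its intersections with the $V_v(\R)$. For any subset $S$, the subspace $S^\perp$ is cut out by some of the forms $\delta$, so it is homogeneous. A homogeneous subspace $S$ with $S\perp S$ is contained in some $V_\tau(\R)$, so we may regard its integral points as a free abelian subgroup of $G$. Finally, put $\cK=\{t\in V(\R)\mid t\perp t\}$.

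From now on $\Gamma$ fails (*), and we use the notation of Section~\ref{sec:retracts}. Let $\sigma_j$ be a clique containing $v_j$ which is maximal among the cliques of $L_j$ whose vertices are adjacent to all of $\Lambda$. We define three kinds of homogeneous subspaces of $V(\R)$:
\begin{itemize}
\item for $i\neq j$, the span $\cE_{ij}\cong\R^{\sigma_j}$ of the $e^v_{\Gamma_i}$ with $v\in\sigma_j$;
\item the sum $\cY$ of all the $\cE_{ij}$;
\item the span $\cZ_0$ of the $e^v_A$ where, for some $j$, we have $v\in\sigma_j$ and $A\subseteq\Gamma_j$ is a component of $\Gamma\sm\st(v)$.
\end{itemize}
The three cases of \eqref{eq:comm} give $\cZ_0\perp\cZ_0$ and $\cZ_0\perp\cY$. They also give $\cE_{ij}\perp\cE_{ij}+\cE_{kj}+\cE_{kl}$ when $i,j,k,l$ are distinct.

\begin{lemma}\label{lem:perp}
$\cZ_0^\perp\subseteq\cY+\cY^\perp$.
\end{lemma}

\begin{proof}
It suffices to consider $f\in V_w(\R)\cap\cZ_0^\perp$. If $w\in\Lambda$, then $w$ is adjacent to every vertex of every $\sigma_j$, and $f\in\cY^\perp$. So let $w\in\Gamma_j$.

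First, $f$ is constant on $\Gamma_i$ for each $i\neq j$. Indeed, $L_i$ is connected and misses $\st(w)$. If $i=1$ and $u\in\Gamma_1\sm L_1$, let $A$ be the component of $u$ in $\Gamma\sm\st(v_1)$. Then $e^{v_1}_A\in\cZ_0$ and $\delta_{v_1;w,u}(e^{v_1}_A)=1$, so $f(u)=f(v_1)$.

If $w\in\sigma_j$, it follows that $f\in\cY+\cZ_0\subseteq\cY+\cY^\perp$. Assume $w\notin\sigma_j$. We claim that $f$ is constant on
\[
S=(\sigma_j\sm\st(w))\cup\bigcup_{i\neq j}\Gamma_i .
\]
Suppose there is some $v\in\sigma_j\sm\st(w)$. For any such $v$, let $A\subseteq\Gamma_j$ be the component of $w$ in $\Gamma\sm\st(v)$. For $u\in\Gamma_i$ with $i\neq j$ we have $\delta_{v;w,u}(e^v_A)=-1$, so $f(u)=f(v)$, and the claim follows. Otherwise $w$ is adjacent to all of $\sigma_j$, so by maximality some $\lambda\in\Lambda$ is not adjacent to $w$. Then $f(v_i)=f(\lambda)$ for all $i\neq j$, and the claim follows again.

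Now consider a generator $e^v_{\Gamma_i}$ of $\cY$ and a triple $(v,w,u)$ with $\delta_{v;w,u}(e^v_{\Gamma_i})\neq0$. Then $u\notin\Lambda$, and exactly one of $u,w$ lies in $\Gamma_i$, so $u\notin\Gamma_j$. Hence $u,v\in S$ and $\delta_{w;v,u}(f)=0$. This shows that $f\in\cY^\perp$.
\end{proof}

Choose $\cZ\supseteq\cZ_0$ maximal among the homogeneous subspaces of $\cY^\perp$ with $\cZ\perp\cZ$. The common kernel of the forms $\delta$ that vanish on $\cZ$ is another such subspace. It therefore equals $\cZ$, and so $\cZ$ is rational.

\begin{lemma}\label{lem:cone}
$\cK\cap\cZ^\perp=\cZ+(\cK\cap\cY)$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $t\in\cK\cap\cZ^\perp$. By Lemma~\ref{lem:perp}, $t=y+s$ with $y\in\cY$ and $s\in\cY^\perp$, and then $s\in\cZ^\perp$. Given a triple, put $\delta=\delta_{v;w,u}$ and $\delta'=\delta_{w;v,u}$. We have
\[
0=\delta(t)\delta'(t)=\delta(y)\delta'(y)+\delta(s)\delta'(s).
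\]
If the last term were non-zero, $s\perp y$ would force $\delta(y)=\delta'(y)=0$, which is absurd. So $y\perp y$ and $s\perp s$. The components $s_v$ of $s$ thus lie in $\cY^\perp\cap\cZ^\perp$ and satisfy $s_v\perp s_w$ for all $v,w$. By maximality, $s\in\cZ$.
\end{proof}

Next we describe the cone $\bar\cK=(\cK\cap\cZ^\perp)/\cZ$. For distinct $i,j,l$ define
\[
\pi^j_{il}(t)=\bigl(t_v(v_i)-t_v(v_l)\bigr)_{v\in\sigma_j}=-\pi^j_{li}(t).
\]
This map vanishes on $\cZ$, because $\cZ\perp e^{v_l}_{\Gamma_i}$. If $y=\sum y_{ij}$ with $y_{ij}\in\cE_{ij}\cong\R^{\sigma_j}$, then $\pi^j_{il}(y)=y_{ij}-y_{lj}$. Since $\sum_{i\neq j}e^v_{\Gamma_i}\in\cZ_0$ for $v\in\sigma_j$, we obtain
\[
(\cY+\cZ)/\cZ=\cT_1\oplus\dots\oplus\cT_4,\qquad\cT_j=\Bigl(\bigoplus_{i\neq j}\cE_{ij}\Bigr)\Big/\text{diagonal}.
\]
We identify $\cE_{ij}$ with its image in $\cT_j$. By Lemma~\ref{lem:cone}, $\bar\cK$ lies in this direct sum. For $v\in\sigma_j$ and $w\in\sigma_l$, the triple $(v,w,v_i)$ shows that every $y\in\bar\cK$ satisfies
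\begin{equation}\label{eq:rule}
\pi^j_{il}(y)\neq0\ \Longrightarrow\ \pi^l_{ij}(y)=0,\quad\text{and symmetrically}\quad\pi^i_{lj}(y)=0 .
\end{equation}

\begin{lemma}\label{lem:open}
For $\{i,j,k,l\}=\{1,2,3,4\}$, the following subsets of $\bar\cK$ are open in $\bar\cK$:
\begin{enumerate}
\item the set of $y\in\cT_j$ such that $\pi^j_{il}(y)$, $\pi^j_{ik}(y)$ and $\pi^j_{kl}(y)$ are non-zero;
\item the set $\Omega$ of the sums $y_{ij}+y_{kl}$ with $0\neq y_{ij}\in\cE_{ij}$ and $0\neq y_{kl}\in\cE_{kl}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y'\in\bar\cK$ be close to a point of the first set. By \eqref{eq:rule}, its components in $\cT_i$, $\cT_k$ and $\cT_l$ vanish. If $y'$ is close to a point of $\Omega$, then $\pi^j_{il}$, $\pi^j_{ik}$, $\pi^l_{kj}$ and $\pi^l_{ki}$ are non-zero at $y'$. By \eqref{eq:rule}, the maps $\pi^i_{lj}$, $\pi^i_{kj}$, $\pi^k_{ij}$, $\pi^k_{jl}$, $\pi^j_{kl}$ and $\pi^l_{ij}$ vanish at $y'$. So $y'\in\cE_{ij}\oplus\cE_{kl}$.
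\end{proof}

Let $Z$ and $E_{ij}\cong\Z^{\sigma_j}$ be the subgroups of $G$ given by the integral points of $\cZ$ and $\cE_{ij}$. For $b\in\Z^{\sigma_j}$ we write $b_{ij}$ for the corresponding element of $E_{ij}$. Let $M$ be generated by $Z$ and all the $E_{ij}$. Then $Z$ is central in $M$, and
\begin{equation}\label{eq:sum}
b_{ij}b_{kj}b_{lj}\in Z\qquad(\{i,j,k,l\}=\{1,2,3,4\}).
\end{equation}
Put $\Phi_i^{jl}=\langle E_{ij},E_{il}\rangle$. An element of a free product of two groups is \emph{loxodromic} if it is not conjugate into a factor.

\begin{prop}\label{prop:flats}
Let $\{i,j,k,l\}=\{1,2,3,4\}$. Then $\Phi_i^{jl}=E_{ij}*E_{il}$, and the subgroups $Z$, $\Phi_i^{jl}$ and $\Phi_k^{jl}$ generate their direct product. The following subgroups are essential in $G$:
\begin{enumerate}
\item $Z\times E_{ij}\times E_{kj}$;
\item $Z\times E_{ij}\times E_{kl}$;
\item $Z\times\langle x\rangle\times\langle y\rangle$, for all loxodromic $x\in\Phi_i^{jl}$ and $y\in\Phi_k^{jl}$.
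\end{enumerate}
\end{prop}

\begin{proof}
Let $\T\subseteq K$ be the torus of $\cZ$. Let $W_i$ be the wedge of the tori of $\cE_{ij}$ and $\cE_{il}$, and define $W_k$ similarly. Addition gives a map $\iota\colon\T\times W_i\times W_k\to K$. By the definition of $K$, applied to the triples $(v,w,v_i)$ with $v\in\sigma_j$ and $w\in\sigma_l$, the map $(\pi^j_{il},\pi^l_{ij})$ sends $K$ into $(\R/\Z)^{\sigma_j}\vee(\R/\Z)^{\sigma_l}\cong W_i$. Its composite with $\iota$ is the projection to $W_i$. The same holds for $W_k$, and $Z$ embeds in $G^{ab}$. So $\iota$ is injective and $\pi_1$-injective. This proves the first assertion, and shows that $\iota$ lifts to an embedding $\tilde\iota\colon\cZ\times\tilde W_i\times\tilde W_k\to\tilde K$.

Choose $z\in\cZ$ such that $\delta(z)\notin\Z$ for each of the forms $\delta$ that do not vanish on $\cZ$. Let $\varepsilon\in V(\R)$ be small, and let $\delta,\delta'$ be the two forms attached to a triple. At least one of them, say $\delta'$, vanishes on $\cZ$. If $\delta$ does too, the triple imposes on $z+\varepsilon$ the condition $\delta(\varepsilon)\delta'(\varepsilon)=0$. If not, it imposes $\delta'(\varepsilon)=0$. Hence $z+\varepsilon\in K$ if and only if $\varepsilon\in\cK\cap\cZ^\perp$. In other words, near $z$ the space $K$ is the cone $\cZ\times\bar\cK$.

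The groups in (1) and (2) are carried by tori in the image of $\iota$. Near $z$ these tori are $\cZ\times\cT_j$ and $\cZ\times(\cE_{ij}\oplus\cE_{kl})$. By Lemma~\ref{lem:open}, each contains a non-empty open subset of $K$, and Lemma~\ref{lem:local} applies at a point of that subset.

For (3), after conjugating we may assume that $x$ and $y$ are cyclically reduced. The axis of $x$ in $\tilde W_i$ then passes through the base point, near which it is the union of a ray in $\cE_{ij}$ and a ray in $\cE_{il}$. The same goes for $y$, with $k$ in place of $i$. Let $f$ be the restriction of $\tilde\iota$ to the product of $\cZ$ with the two axes. Near $z$ its image is the product of $\cZ$ with the cone on a loop $\gamma$ in $\bar\cK\sm0$. This loop consists of four arcs, lying in
\[
\cT_j,\qquad\cE_{ij}\oplus\cE_{kl},\qquad\cT_l,\qquad\cE_{il}\oplus\cE_{kj}.
\]
Only the second arc meets $\Omega$. Define a map $\bar\cK\sm0\to[0,1]/\{0,1\}$ by
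\[
y_{ij}+y_{kl}\longmapsto\frac{|y_{ij}|}{|y_{ij}|+|y_{kl}|}
\]
on $\Omega$, and by the base point elsewhere. It is continuous, since $\Omega$ is open and its frontier lies in $\cE_{ij}\cup\cE_{kl}$. It has degree $\pm1$ on $\gamma$. So $\gamma$ is non-zero in $H_1(\bar\cK\sm0;\Q)\cong H_2(\bar\cK,\bar\cK\sm0;\Q)$. By the K\"unneth formula, $f$ satisfies the hypothesis of Lemma~\ref{lem:local} at $z$.
\end{proof}

\section{An obstruction to being poly-RAAG}

We keep the notation of Section~\ref{sec:flats}, and refer to the subgroups in Proposition~\ref{prop:flats}(1)--(3) as the \emph{standard flats} of $M$. A subgroup $M'\leq M$ will be called \emph{full} if every element of $M$ has a positive power in $ZM'$. The point of this section is that fullness survives each step of a subnormal series.

\begin{prop}\label{prop:step}
Let $M'\leq M$ be full, and let $\rho\colon M'\to A$ be a homomorphism to a group with the subproduct property. Suppose that $\rho(P\cap M')$ is highest in $A$ for every standard flat $P$. Then $\ker\rho$ is full.
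\end{prop}

\begin{proof}
Put $Z'=Z\cap M'$ and $X=M/Z$, and let $X'\cong M'/Z'$ be the image of $M'$ in $X$. The image $D$ of $\ker\rho$ in $X$ is the kernel of the induced map $X'\to\rho(M')/\rho(Z')$. Call an element of $X$ \emph{null} if it has a positive power in $D$, and call a subgroup null if all its elements are. We must show that $X$ is null.

We regard the products $\Phi_i^{jl}\times\Phi_k^{jl}$ as subgroups of $X$. By \eqref{eq:sum}, any two of $E_{21},E_{31},E_{41}$ generate the same subgroup $T$ of $X$, which is their direct product. Let $P_1$ be the preimage of $T$ in $M$; it is a standard flat.

\smallskip
\noindent\textbf{Step 1.} \emph{If $T$ is null, so is $X$.}
In this case $\rho(Z')$ has finite index in $\rho(P_1\cap M')$, so it is highest. It is central in $\rho(M')$, so $\rho(M')/\rho(Z')$ is a torsion group. As $M'$ is full, $X$ is null.

\smallskip
\noindent\textbf{Step 2.} \emph{Let $\Phi=\Phi_i^{jl}$ and $\Phi'=\Phi_k^{jl}$. If $\Phi\times\Phi'$ contains a null element with non-trivial $\Phi$-coordinate, then $E_{ij}$ is null.}

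Taking a power, we get $(g,g')\in D$ with $g\neq1$. The group $\Phi\cap X'$ contains non-trivial elements of both free factors of $\Phi$, so some $h\in\Phi\cap X'$ does not commute with $g$. Then $x=[g,h]$ lies in $D$. It is loxodromic, as is every non-trivial element of $[\Phi,\Phi]$.

Let $y\in\Phi'$ be loxodromic. Since $x\in D$, the group $\rho(Z\langle y\rangle\cap M')$ has finite index in $\rho(Z\langle x\rangle\langle y\rangle\cap M')$, so it is highest. Any $a\in E_{ij}$ commutes with $Z\langle y\rangle$ in $M$. Hence there are $n>0$ and $m\in\Z$ such that $a^n,y^m\in X'$ and
\begin{equation}\label{eq:cong}
a^n\equiv y^m\pmod D .
\end{equation}
Suppose $a$ is not null. By \eqref{eq:cong}, no loxodromic $y\in\Phi'$ is null, and $m\neq0$ for every such $y$. Choose $y_1,y_2\in[\Phi',\Phi']$ generating a free group of rank two. Applying \eqref{eq:cong} to both and passing to a common power of $a$, we find $y_1^{m_1}y_2^{-m_2}\in D$ with $m_1,m_2\neq0$. This element is loxodromic and null, a contradiction.

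\smallskip
\noindent\textbf{Step 3.} \emph{If $E_{i1}$ is null for some $i$, so is $T$.}
Write $\{i,k,l\}=\{2,3,4\}$ and take $0\neq b\in\Z^{\sigma_1}$. By \eqref{eq:sum}, $b_{k1}b_{l1}=b_{i1}^{-1}$ in $X$. This is a null element of $\Phi_k^{1i}\times\Phi_l^{1i}$ with both coordinates non-trivial. By Step 2, $E_{k1}$ and $E_{l1}$ are null, and hence so is $T$.

\smallskip
\noindent\textbf{Step 4.} By the previous steps, we are done unless the following holds: for all $\{i,k,l\}=\{2,3,4\}$, the group $\Phi_i^{1l}\times\Phi_k^{1l}$ meets $D$ trivially. Assume this, and put
\[
\Delta=\rho(P_1\cap M'),\qquad\Delta_i=\rho(ZE_{i1}\cap M')\quad(i=2,3,4),\qquad\Delta_0=\rho(Z').
\]
Both $T$ and $E_{i1}\times E_{kl}$ lie in $\Phi_i^{1l}\times\Phi_k^{1l}$, and their intersection is $E_{i1}$. Our assumption therefore gives
\[
\Delta_i=\Delta\cap\rho(ZE_{i1}E_{kl}\cap M'),
\]
which is an intersection of two highest subgroups. By the subproduct property, applied to free abelian subgroups of finite index, the spaces $Q_i=\Delta_i\otimes\Q$ for $i=2,3,4$ are spanned by subsets of a single basis of $\Delta\otimes\Q$. In particular,
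\begin{equation}\label{eq:distr}
Q_2\cap(Q_3+Q_4)=(Q_2\cap Q_3)+(Q_2\cap Q_4).
\end{equation}
On the other hand, our assumption identifies $(\Delta/\Delta_0)\otimes\Q$ with $T\otimes\Q$, and the image of $Q_i$ with $E_{i1}\otimes\Q$. These three subspaces are non-zero and pairwise complementary. So the left side of \eqref{eq:distr} is $Q_2$, while the right side is the smaller space $\Delta_0\otimes\Q$. This contradiction finishes the proof.
\end{proof}

\begin{theorem}\label{thm:general}
Suppose that $\Gamma$ fails (*), and let $G$ be $\PAut(A_\Gamma)$ or $\POut(A_\Gamma)$. Then no finite index subgroup of $G$ has a finite subnormal series whose factors are all of type $\FP_\infty$ over $\Q$ and have the subproduct property.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:plus} we may assume that $G=\POut(A_\Gamma)$. Suppose that $1=N_0\trianglelefteq N_1\trianglelefteq\dots\trianglelefteq N_t$ is such a series, with $N_t$ of finite index in $G$. Every $N_i$ is of type $\FP_\infty$ over $\Q$, since this property is closed under extensions. We show by descending induction on $i$ that $M\cap N_i$ is full, and that $P\cap N_i$ is essential in $N_i$ for every standard flat $P$.

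For $i=t$ this follows from Proposition~\ref{prop:flats}. Assume it holds for $i$. By Proposition~\ref{prop:descent}, each $P\cap N_{i-1}$ is essential in $N_{i-1}$, and each $P\cap N_i$ has highest image in $N_i/N_{i-1}$. So Proposition~\ref{prop:step} applies to the map $M\cap N_i\to N_i/N_{i-1}$, and shows that $M\cap N_{i-1}$ is full.

For $i=0$ we conclude that $M/Z$ is a torsion group. This is false, since $E_{21}$ embeds in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoB}]
The implication (1)$\Rightarrow$(2) is \cite[Theorem~4]{MPM}. A finitely generated RAAG acts properly and cocompactly on the universal cover of its Salvetti complex, so (2)$\Rightarrow$(3). The factors allowed in (3) are of type $\FP_\infty$ and have the subproduct property. Hence (3)$\Rightarrow$(1) by Theorem~\ref{thm:general}.
\end{proof}

\end{document}
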